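\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\title{Exact minimax asymptotics in mean derivative estimation\\ for functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate in the supremum norm for estimating a partial derivative of the mean function of multivariate functional data under a synchronous design. The result holds for every derivative, all H\"older exponents of the mean and of the paths, and all relative sizes of the grid in the different coordinates. For rough paths it closes a polynomial gap between the bounds of Berger and Holzmann, and it shows that a logarithmic factor is necessary, also at the critical smoothness.

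Whenever the rate is slower than $n^{-1/2}$ we also obtain the exact asymptotic constant. It is the value of a single extremal problem which accounts for discretization, observational errors, roughness of the paths and the boundary of the domain. For rough paths and dense design this problem reduces to a Landau--Kolmogorov inequality, and for first derivatives and means of smoothness at most two we give the constant in closed form. Further, the logarithm due to the paths disappears for Gaussian processes with H\"older paths, and simultaneous adaptation to the smoothness of the mean and of the paths is impossible.
\end{abstract}

\section{Introduction}

Derivatives of the mean function describe the average velocity and acceleration in a sample of curves, and estimating them is a basic task in functional data analysis. The mean may be much smoother than the individual curves, so the derivative to be estimated need not exist for any curve in the sample.

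Berger and Holzmann \cite{BH} discovered that this slows down estimation. Suppose that the mean has H\"older smoothness $\alpha$, that the $n$ paths have smoothness $\beta$, and that a derivative of order $\nu$ with $\beta\le\nu<\alpha$ is estimated in the supremum norm. In their upper bound the paths contribute the term
\begin{equation}\label{eq:roughrate}
\Big(\frac{\log n}{n}\Big)^{\frac{\alpha-\nu}{2(\alpha-\beta)}},
\end{equation}
see \cite[Corollary 2 and the remark following it]{BH}. Their lower bound \cite[Theorem 3]{BH} is $n^{-(\alpha-\nu)/(2(\alpha-\beta_1))}$ for each $\beta_1\in(\beta,\alpha)$. It requires $\beta<\nu$, and it concerns the hardest derivative of order $\nu$ rather than a given one. Their lower bound for the discretization error requires comparable numbers of design points in all coordinates.

We show in this paper that \eqref{eq:roughrate} is exact, and we remove all of these restrictions. Our main result goes beyond the rate: in every regime in which the rate is slower than $n^{-1/2}$, we determine the minimax risk up to a factor $1+o(1)$. This includes the transitions at which discretization, observational errors and rough paths contribute at the same order. For rough processes the constant does not change if smoothness is assumed only in the mean square sense, so that fractional Brownian motion is covered at its own Hurst index.

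For the mean function itself, optimal rates were obtained in $L_2$ by Cai and Yuan \cite{CY} and in the supremum norm by Berger, Hermann and Holzmann \cite{BHH}. Chang and Hu \cite{CH} recently found a term $(\log n/n)^{1/2}$ in the uniform risk for the mean of manifold-valued curves without path regularity, which is an analogue of the critical case $\beta=\nu$. Pointwise results for derivatives are given in \cite{BD}. Exact constants in the supremum norm go back to Korostelev \cite{Ko}. Donoho \cite{Do} connected them with optimal recovery and treated derivatives in white noise; see \cite{Be,Ga} for anisotropic classes and for random design, and \cite{DNPPS} for rates at small noise levels. These works on exact constants concern white noise or independent errors. We borrow from them the use of optimal recovery for the upper bound, the reduction to many sign tests for the lower bound, and the Taylor interpolation between grid points used in \cite{Ga}. In our setting the dependence structure of the noise is unknown and may be least favorable, only second moments are available, and the design may remain discrete at the scale of the bandwidth.

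The paper is organized as follows. Section \ref{sec:main} introduces the model and states the results. Section \ref{sec:conclude} concludes and says what remains open. The proofs are in Section \ref{sec:proofs}, and three facts on H\"older norms are proved in the Appendix.

Let us fix some notation. We write $T=[0,1]^d$, use multi-index notation, and let $\|\cdot\|$ be the maximum norm on $\R^d$. As in \cite{BH}, $\fl\gamma$ is the largest integer \emph{strictly} less than $\gamma$. The $\ell_1$- and $\ell_2$-norms of a vector $w$ are $|w|_1$ and $|w|_2$. Constants in $\lesssim$ and $\asymp$ do not depend on the sample size or on the size of the grid, and $u_n\sim v_n$ means $u_n/v_n\to1$.

\section{Optimal rates and exact constants for derivative estimation}\label{sec:main}

We observe
\begin{equation}\label{eq:model}
Y_{i,j}=\mu(x_j)+Z_i(x_j)+\varepsilon_{i,j},\qquad i=1,\dots,n,\quad j\in\prod_{r=1}^d\{1,\dots,p_r\},
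\end{equation}
where $Z_1,\dots,Z_n$ are independent copies of a centered process $Z$ on $T$. Set $N=p_1\cdots p_d$ and $p_{\min}=\min_r p_r$. Limits are taken as $n\to\infty$ and $p_{\min}=p_{\min}(n)\to\infty$, with no further relation between $n,p_1,\dots,p_d$. The following assumption is in force throughout.

\begin{assumption}[Design and errors]
The design points are $x_j=(x_{1,j_1},\dots,x_{d,j_d})$, where $\int_0^{x_{r,l}}\varphi_r(t)\,dt=(l-1/2)/p_r$ for continuous, strictly positive probability densities $\varphi_r$ on $[0,1]$. The errors are independent $\mathcal N(0,\sigma^2)$ variables with $\sigma>0$, and are independent of the processes.
\end{assumption}

\subsection{Smoothness classes of functions and processes}

For $\gamma>0$ and a function $f$ which is $\fl\gamma$ times continuously differentiable on a closed, possibly unbounded box, let
\[
[f]_\gamma=\max_{|k|=\fl\gamma}\,\sup_{x\ne y}\frac{|\partial^kf(x)-\partial^kf(y)|}{\|x-y\|^{\gamma-\fl\gamma}},\qquad
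\|f\|_\gamma=\max_{|k|\le\fl\gamma}\|\partial^kf\|_\infty+[f]_\gamma .
\]
For $\alpha,\beta,L,C_Z>0$ we work with the classes of \cite{BH},
\[
\cH(\alpha,L)=\{f\colon T\to\R\mid\|f\|_\alpha\le L\},\qquad
\cP(\beta,C_Z)=\{Z\text{ centered}\mid \E\|Z\|_\beta^2\le C_Z\}.
\]
We also consider the mean square class $\cQ(\beta,C_Z)$. It consists of the centered, square integrable processes such that
\[
\big\|\E[U Z(\cdot)]\big\|_\beta\le C_Z^{1/2}\quad\text{for all random variables $U$ with }\E U^2\le1 .
\]
By the Cauchy--Schwarz inequality, $\cP(\beta,C_Z)\subset\cQ(\beta,C_Z)$. Fractional Brownian motion with Hurst index $\beta\in(0,1)$ belongs to $\cQ(\beta,4)$, but to no class $\cP(\beta,C_Z)$.

Fix $s\in\mathbb N_0^d$ with $\nu:=|s|\le m:=\fl\alpha$. The minimax risk for a class $\mathcal Z$ of processes is
\[
R(\mathcal Z)=\inf_{\hat\mu^{(s)}}\ \sup_{\mu\in\cH(\alpha,L),\,Z\in\mathcal Z}\E_{\mu,Z}\big\|\hat\mu^{(s)}-\partial^s\mu\big\|_\infty .
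\]
We call $\beta\le\nu$ the \emph{rough case} and $\beta>\nu$ the \emph{smooth case}.

\subsection{Optimal rates of convergence and exact constants}

Define
\begin{equation}\label{eq:h}
h=\max\bigg\{\frac1{p_{\min}},\ \Big(\frac{\log(nN)}{nN}\Big)^{\frac1{2\alpha+d}},\ \Big(\frac{\log n}{n}\Big)^{\frac1{2(\alpha-\beta)}}\bigg\},\qquad \ell=\log(1/h),
\end{equation}
where the third entry is omitted in the smooth case.

\begin{theorem}[Optimal rates]\label{thm:rate}
We have $R(\cP(\beta,C_Z))\asymp h^{\alpha-\nu}+n^{-1/2}$. That is,
\[
R(\cP(\beta,C_Z))\asymp p_{\min}^{-(\alpha-\nu)}+\Big(\frac{\log(nN)}{nN}\Big)^{\frac{\alpha-\nu}{2\alpha+d}}+
\begin{cases}(\log n/n)^{\frac{\alpha-\nu}{2(\alpha-\beta)}},&\beta\le\nu,\\ n^{-1/2},&\beta>\nu.\end{cases}
\]
\end{theorem}

The upper bound is that of \cite{BH}; what is new is the matching lower bound.

Turning to the constant, we measure the two sources of randomness against the bias by
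\[
a_n^2=\frac{C_Z\,\ell}{n\,h^{2(\alpha-\beta)}}\quad(a_n=0\text{ in the smooth case}),\qquad b_n^2=\frac{\sigma^2\ell}{nNh^{2\alpha+d}} .
\]
By \eqref{eq:h} both sequences are bounded, and $p_rh\ge1$. Hence every subsequence has a further subsequence along which
\begin{equation}\label{eq:conv}
a_n\to a\in[0,\infty),\qquad b_n\to b\in[0,\infty),\qquad p_rh\to\pi_r\in[1,\infty],\quad r=1,\dots,d .
\end{equation}

The following objects describe the domain and the design, magnified by $1/h$ near a point $z\in T$. For $J\subset\{r\mid z_r\in\{0,1\}\}$ let
\[
d_J=d-\card J,\qquad D_J=\{y\in\R^d\mid y_r\ge0\text{ for }r\in J\}.
\]
Let $\rho=\rho_{z,J}$ be the restriction to $D_J$ of the product of the following $d$ measures on $\R$. If $\pi_r=\infty$, the $r$th factor is $\varphi_r(z_r)$ times Lebesgue measure. Otherwise it puts mass $1/\pi_r$ on each of the points $(i+1/2)/(\pi_r\varphi_r(z_r))$, $i\in\mathbb Z$. Call a pair $(F,G)$ of functions on $D_J$ \emph{admissible} for $(z,J)$ if
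\begin{equation}\label{eq:adm}
[F]_\alpha\le L,\qquad \frac{[G]_\beta^2}{a^2}+\frac{\|F-G\|^2_{L_2(\rho)}}{b^2}\le2d_J .
\end{equation}
If $a=0$, we drop the first fraction and require $G=0$. If $b=0$, we drop the second fraction and require $F=G$ on $\supp\rho$. Set
\begin{equation}\label{eq:C}
\cC=\sup_{(z,J)}\ \sup\big\{\|\partial^sF\|_\infty\ \big|\ (F,G)\text{ admissible for }(z,J)\big\}.
\end{equation}

\begin{theorem}[Exact constant]\label{thm:const}
Assume \eqref{eq:conv}. In the smooth case assume in addition that $\sqrt n\,h^{\alpha-\nu}\to\infty$. Then $0<\cC<\infty$ and
\[
R(\cP(\beta,C_Z))\sim\cC\,h^{\alpha-\nu}.
\]
In the rough case the same holds, with the same constant, for $\cQ(\beta,C_Z)$ and for the class of Gaussian processes in $\cQ(\beta,C_Z)$.
\end{theorem}

\begin{remark}[Interpretation]
In \eqref{eq:adm}, $F$ is a local perturbation of the mean. The part $G$ is concealed by the processes, and the rest is concealed by the errors or lies between the design points. The budget $2d_J$ arises because a face of $T$ of dimension $d_J$ has room for about $h^{-d_J}$ such perturbations. For $a=0$, $d=1$ and $\pi_1=\infty$ we recover an extremal problem of the type in \cite{Ko,Do}. For $a=b=0$ we obtain optimal recovery from exact data on a lattice. The theorem includes the mean function itself ($s=0$) in the regimes of \cite{BHH} with slower than parametric rate.
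\end{remark}

Next we evaluate $\cC$ when rough paths dominate. For $\beta\le\nu$ let
\[
\vartheta=\frac{\alpha-\nu}{\alpha-\beta},\qquad K_J=\sup\big\{\|\partial^sF\|_\infty\ \big|\ F\colon D_J\to\R,\ [F]_\alpha\le1,\ [F]_\beta\le1\big\}.
\]
By scaling, $K_J$ is the best constant in the Landau--Kolmogorov inequality $\|\partial^sF\|_\infty\le K_J[F]_\alpha^{1-\vartheta}[F]_\beta^\vartheta$ on $D_J$.

\begin{corollary}[Rough processes and dense design]\label{cor:rough}
Let $\beta\le\nu$, and suppose that the first two entries in \eqref{eq:h} are of smaller order than the third. Then $R=R(\cP(\beta,C_Z))$ satisfies
\[
R\sim\max_{J\subsetneq\{1,\dots,d\}}K_J\,L^{1-\vartheta}\Big(\frac{d_J\,C_Z\log n}{(\alpha-\beta)\,n}\Big)^{\vartheta/2}.
\]
In particular:
\begin{enumerate}
\item[(i)] If $\beta=\nu$, then $R\sim\big(d\,C_Z\log n/((\alpha-\nu)n)\big)^{1/2}$.
\item[(ii)] If $\nu=1$, $1<\alpha\le2$ and $0<\beta<1$, then
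\[
R\sim\vartheta^{-\vartheta}\Big(\frac{L}{\alpha(1-\vartheta)}\Big)^{1-\vartheta}\Big(\frac{\max\{4^{\beta-1}d,\ d-1\}\,C_Z\log n}{(\alpha-\beta)\,n}\Big)^{\vartheta/2}.
\]
\end{enumerate}
\end{corollary}

The entry $d-1$ in (ii) comes from the boundary of $T$. For $\beta=1/2$ it is the larger entry exactly when $d\ge3$. For $d=1$, $\alpha=2$ and $\beta=1/2$ we get $R\sim\frac12(9LC_Z\log n/n)^{1/3}$.

\subsection{Gaussian paths and adaptation}

The lower bound in \cite{BH} is built from Gaussian processes with H\"older paths. The next result shows that no such construction can yield \eqref{eq:roughrate}.

\begin{theorem}[Gaussian processes]\label{thm:gauss}
Let $\beta\le\nu$, and let $\cP_G$ be the class of Gaussian processes in $\cP(\beta,C_Z)$. Then
\[
R(\cP_G)\asymp p_{\min}^{-(\alpha-\nu)}+\Big(\frac{\log(nN)}{nN}\Big)^{\frac{\alpha-\nu}{2\alpha+d}}+n^{-\frac{\alpha-\nu}{2(\alpha-\beta)}} .
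\]
\end{theorem}

Adaptation to the regularity of the paths is studied in \cite{GKP}. Over the present classes one cannot adapt to both smoothness parameters at once.

\begin{theorem}[No simultaneous adaptation]\label{thm:adapt}
Let $\beta<\nu<\alpha'$. There is $c>0$ such that for all large $n$, every design and every estimator,
\[
\sup_{Z\in\cP(\beta,C_Z)}\E_{0,Z}\|\hat\mu^{(s)}\|_\infty+\sup_{\mu\in\cH(\alpha',L)}\E_{\mu,0}\|\hat\mu^{(s)}-\partial^s\mu\|_\infty\ \ge\ c\,n^{-\frac{\alpha'-\nu}{2(\alpha'-\beta)}} .
\]
\end{theorem}

Take any $\alpha>\alpha'$ and $\beta'>\beta$, and a sufficiently dense design. By Theorem \ref{thm:rate}, the minimax rates for $(\alpha,\beta)$ and for $(\alpha',\beta')$ are both smaller than the right side by a power of $n$. Thus every estimator misses one of the two by a polynomial factor.

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{thm:rate} settles the minimax rate for all parameters. Theorem \ref{thm:const} settles the constant except in the parametric regime, where $\beta>\nu$ and $h^{\alpha-\nu}=O(n^{-1/2})$. There we obtain only the rate. The error is then of a global nature, and $\cP(\beta,C_Z)$ lacks the uniform integrability needed for a uniform central limit theorem. We also do not determine the constant in Theorem \ref{thm:gauss}.

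The estimator which attains $\cC$ depends on the parameters of the classes, and we do not address its efficient computation. In the rough case its analysis uses only that the errors are independent and centered with variance at most $\sigma^2$.

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

For $w\in\R^N$ we write $w(f)=\sum_jw_jf(x_j)$ for a function $f$, and $w(e)=\sum_jw_je_j$ for a vector $e$. Averages over $i$ are denoted by $\bar Y$, $\bar Z$ and $\bar\varepsilon$. For a linear functional $\Lambda$ let $\|\Lambda\|_*=\sup\{|\Lambda(g)|\mid\|g\|_\beta\le1\}$. If $Z\in\cQ(\beta,C_Z)$, then $(\E\, w(Z)^2)^{1/2}=\sup_{\E U^2\le 1}w(\E[UZ])\le C_Z^{1/2}\|w\|_*$. Hence
\begin{equation}\label{eq:V}
\operatorname{Var}w(Y_i)\le V(w):=C_Z\|w\|_*^2+\sigma^2|w|_2^2 .
\end{equation}
In the rough case we have $\ell\lesssim\log n$ and $n^{-1/2}=o(h^{\alpha-\nu})$. All statements below are for sufficiently large $n$.

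\subsection{Proof of the upper bound in Theorem \ref{thm:rate}}

\begin{lemma}\label{lem:weights}
Let $h\to0$ with $h\ge1/p_{\min}$. For $x\in T$ and $|k|\le m$ there is $v=v_x^k\in\R^N$, supported on design points within $O(h)$ of $x$, such that $v(\Pi)=\partial^k\Pi(x)$ for all polynomials $\Pi$ of degree at most $m$, and, uniformly in $x$,
\[
|v|_1\lesssim h^{-|k|},\qquad |v|_2\lesssim(Nh^d)^{-1/2}h^{-|k|}.
\]
\end{lemma}

\begin{proof}
Let $q_r=\lceil p_rh\rceil\asymp p_rh$. In coordinate $r$ the gaps of the design are of order $1/p_r$. Choose $(m+1)q_r$ consecutive points within $O(h)$ of the $r$th coordinate of $x$. Split them, according to the index modulo $q_r$, into $q_r$ sets of $m+1$ points with gaps of order $h$. Products of these sets form $\prod_rq_r\asymp Nh^d$ disjoint grids. On each grid, the $k$th derivative at $x$ of the tensor product Lagrange interpolant has the reproduction property and coefficients of size $O(h^{-|k|})$. Average over the grids.
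\end{proof}

By Taylor's formula these weights satisfy
\begin{align}
|v(f)-\partial^kf(x)|&\lesssim[f]_\alpha h^{\alpha-|k|},\label{eq:W1}\\
|v(g)|&\lesssim[g]_\beta h^{\beta-|k|}&&\text{if }\beta\le|k|,\label{eq:W2}\\
|v(g)|&\lesssim h^{\nu-|k|}\max_{|l|=\nu}\|\partial^lg\|_\infty&&\text{if }\nu\le|k|.\label{eq:W3}
\end{align}

To avoid losing a constant under second moment assumptions, we use the M-estimator of Catoni \cite{Ca}.

\begin{lemma}\label{lem:catoni}
Let $\cX$ be a finite set. For $x\in\cX$ let $w_x\in\R^N$ and $1\le\lambda_x\lesssim\log n$, and put $r_x=(\lambda_xV(w_x)/n)^{1/2}$ and $S=\sum_xe^{-\lambda_x/2}$. There are estimators $\hat\theta_x$ with the following property. If $Z\in\cQ(\beta,C_Z)$, and if $\theta_x\in[-L,L]$ and $|w_x(\mu)-\theta_x|+r_x\le t$ for all $x$, then
\[
\E\max_x|\hat\theta_x-\theta_x|\le t\,(1+6S)+12\,L\,S\exp(1-n^{1/4}).
\]
\end{lemma}

\begin{proof}
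If $w_x=0$, take $\hat\theta_x=0$. Otherwise let $c=\lambda_x/(nr_x)$ and $\psi(u)=\operatorname{sign}(u)\log(1+|u|+u^2/2)$. Let $\tilde\theta_x$ be the unique root of $\sum_i\psi(c(w_x(Y_i)-\tilde\theta_x))=0$, and let $\hat\theta_x$ be its projection onto $[-L,L]$. Since $e^{\pm\psi(u)}\le1\pm u+u^2/2$, Markov's inequality and \eqref{eq:V} give for $y>0$
\begin{align*}
\Prob\big(|\tilde\theta_x-w_x(\mu)|\ge yr_x\big)&\le2\exp\big(-ncyr_x+nc^2(V(w_x)+y^2r_x^2)/2\big)\\
&=2\exp\big(-\lambda_xy+\lambda_x/2+\lambda_x^2y^2/(2n)\big).
\end{align*}
For $1\le y\le n^{1/4}$ the last term in the exponent is at most $1$. So $\xi=\max_x|\tilde\theta_x-w_x(\mu)|/r_x$ satisfies $\Prob(\xi\ge y)\le6Se^{1-y}$ in this range. The maximal error is at most $\min\{2L,\,t\max(1,\xi)\}$, and the claim follows by integration.
\end{proof}

We need two standard consequences of symmetrization for $Z\in\cP(\beta,C_Z)$, see \cite[Sections 2.2 and 2.3]{VW}. The sub-Gaussian maximal inequality, applied conditionally on the $Z_i$, gives for finitely many functionals
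\begin{equation}\label{eq:max1}
\E\max_{x\in\cX}|\Lambda_x(\bar Z)|\lesssim\big(\log(2\card\cX)/n\big)^{1/2}\max_{x\in\cX}\|\Lambda_x\|_* .
\end{equation}
In the smooth case and for $|l|=\nu$, the function $\partial^lZ_i$ is bounded by $\|Z_i\|_\beta$, and it is H\"older continuous with exponent $\min(1,\beta-\nu)$ and constant at most $d\|Z_i\|_\beta$. Dudley's entropy bound, again applied conditionally, gives
\begin{equation}\label{eq:max2}
\E\|\partial^l\bar Z\|_\infty\lesssim n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:pilot}
Let $\cX\subset T$ with $\log\card\cX\lesssim\ell$, and let $\nu\le|k|\le m$. There are estimators $\hat\theta_k(x)$ such that
\[
\E\max_{x\in\cX}|\hat\theta_k(x)-\partial^k\mu(x)|\lesssim h^{\nu-|k|}\big(h^{\alpha-\nu}+n^{-1/2}\big).
\]
This holds uniformly over $\mu\in\cH(\alpha,L)$, over $Z\in\cQ(\beta,C_Z)$ in the rough case, and over $Z\in\cP(\beta,C_Z)$ in the smooth case.
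\end{lemma}

\begin{proof}
In the rough case apply Lemma \ref{lem:catoni} with $w_x=v_x^k$ and $\lambda_x=1+2\log\card\cX$, so that $S\le1$. By \eqref{eq:W2} we have $r_x\lesssim(a_n+b_n)h^{\alpha-|k|}$, so by \eqref{eq:W1} we may take $t\lesssim h^{\alpha-|k|}$. In the smooth case take $\hat\theta_k(x)=v_x^k(\bar Y)$. The bias is bounded by \eqref{eq:W1}. The Gaussian errors contribute $O(b_nh^{\alpha-|k|})$, and the processes are controlled by \eqref{eq:W3} and \eqref{eq:max2}.
\end{proof}

For $0<\eta\le1$ let $\cX_\eta$ be the regular grid in $T$ with mesh $1/\lceil1/(\eta h)\rceil$. For $y\in T$ with nearest grid point $x$ define
\begin{equation}\label{eq:est}
\hat\mu^{(s)}(y)=\sum_{|k|\le m-\nu}\hat\theta_{s+k}(x)\frac{(y-x)^k}{k!}.
\end{equation}
By Taylor's formula,
\begin{equation}\label{eq:interp}
\|\hat\mu^{(s)}-\partial^s\mu\|_\infty\le\sum_{|k|\le m-\nu}(\eta h)^{|k|}\max_{x\in\cX_\eta}|\hat\theta_{s+k}(x)-\partial^{s+k}\mu(x)|+O\big((\eta h)^{\alpha-\nu}\big).
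\end{equation}
Taking $\eta=1$ and using Lemma \ref{lem:pilot} proves the upper bound in Theorem \ref{thm:rate}.

\subsection{Proof of the upper bound in Theorem \ref{thm:const}}

We start with the local coordinates used in this and the next section. Call $o\in T$ a \emph{node} if $p_r\int_0^{o_r}\varphi_r(t)\,dt$ is an integer for every $r$. Given $(z,J)$, consider nodes $o=o_n$ such that
\begin{equation}\label{eq:nodes}
o\to z,\qquad o_r=z_r\ \ (r\in J),\qquad\dist(o_r,\{0,1\})/h\to\infty\ \ (r\notin J).
\end{equation}
Define $y=y_o(x)$ by $y_r=(x_r-o_r)/h$, with the sign reversed if $r\in J$ and $z_r=1$. Then $y_o(T)$ is a box in $D_J$ which eventually contains any given bounded subset of $D_J$. By continuity of $\varphi_r$, the $r$th coordinates of the design points become
\begin{equation}\label{eq:lattice}
(1+o(1))\,\frac{i+1/2}{p_rh\,\varphi_r(z_r)},\qquad i\in\mathbb Z\quad(i\ge0\text{ if }r\in J),
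\end{equation}
uniformly on bounded sets. Let $\rho_n$ put mass $(Nh^d)^{-1}$ on each point $y_o(x_j)$. By \eqref{eq:conv} and \eqref{eq:lattice},
\begin{equation}\label{eq:vague}
\int u\,d\rho_n\to\int u\,d\rho_{z,J}\qquad\text{for continuous, compactly supported }u\colon D_J\to\R .
\end{equation}

We use the estimator \eqref{eq:est} with $\eta=1/\ell$, and write $\cX=\cX_\eta$. For $k\ne0$ we take $\hat\theta_{s+k}$ from Lemma \ref{lem:pilot}. All terms in \eqref{eq:interp} except the one with $k=0$ then have expectation $o(h^{\alpha-\nu})$. It remains to construct $\hat\theta_s(x)$ for $x\in\cX$. We may assume that $\cC<\infty$.

\medskip\noindent\textit{Step 1: The weights.} For $x\in\cX$ let $J(x)$ be the set of coordinates in which $x$ is within $\ell h$ of $\{0,1\}$, and put
\[
\lambda_x=2d_{J(x)}\ell+\sqrt\ell .
\]
There are $O(\ell^{2d}h^{-d_J})$ points with $J(x)=J$. Therefore $S=\sum_xe^{-\lambda_x/2}\lesssim\ell^{2d}e^{-\sqrt\ell/2}\to0$.

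Let $W_x$ be the set of triples $(f,g,e)$ with $f\in\cH(\alpha,L)$, $g\colon T\to\R$ and $e\in\R^N$ which satisfy the constraints below, and define $\Lambda_x(f,g,e)$ as indicated:
\begin{align*}
\text{rough case:}&\quad\|g\|_\beta^2/C_Z+|e|_2^2/\sigma^2\le\lambda_x/n,&\Lambda_x&=\partial^sf(x);\\
\text{smooth case:}&\quad\|g\|_\beta\le\ell/\sqrt n,\quad|e|_2^2/\sigma^2\le\lambda_x/n,&\Lambda_x&=\partial^s(f-g)(x).
\end{align*}
Let $\Gamma(f,g,e)=(f(x_j)-g(x_j)-e_j)_j$. Let $\omega_n(x)$ be the supremum of $\Lambda_x$ over $W_x\cap\{\Gamma=0\}$.

We use the usual duality of optimal recovery, cf.\ \cite{MR,Do}. The function $u\mapsto\sup\{\Lambda_x\mid\Gamma=u\}$ is concave and finite on $\Gamma(W_x)$, which is a convex neighborhood of $0$. Thus it has a supergradient $w_x$ at $0$, that is, $\Lambda_x-w_x(\Gamma)\le\omega_n(x)$ on $W_x$. Put $B_x=\sup_{f\in\cH(\alpha,L)}|w_x(f)-\partial^sf(x)|$, and let $\partial_x^s$ be the functional $g\mapsto\partial^sg(x)$. Maximizing separately over $f$ and over $(g,e)$, and using symmetry, we obtain
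\begin{align}
\text{rough case:}&\quad B_x+(\lambda_xV(w_x)/n)^{1/2}\le\omega_n(x);\label{eq:dual1}\\
\text{smooth case:}&\quad B_x+\sigma|w_x|_2(\lambda_x/n)^{1/2}+\ell n^{-1/2}\|w_x-\partial_x^s\|_*\le\omega_n(x).\label{eq:dual2}
\end{align}

\medskip\noindent\textit{Step 2: The risk on the grid.} Let $t_n=\max_{x\in\cX}\omega_n(x)$. We claim that, uniformly over the classes,
\begin{equation}\label{eq:gridrisk}
\E\max_{x\in\cX}|\hat\theta_s(x)-\partial^s\mu(x)|\le(1+o(1))\,t_n+o(h^{\alpha-\nu}).
\end{equation}
In the rough case take $\hat\theta_s(x)$ from Lemma \ref{lem:catoni}. Then \eqref{eq:gridrisk} follows from \eqref{eq:dual1}, for all $Z\in\cQ(\beta,C_Z)$.

In the smooth case take $\hat\theta_s(x)=w_x(\bar Y)$. Its error is
\[
\big(w_x(\mu)-\partial^s\mu(x)+w_x(\bar\varepsilon)\big)+(w_x-\partial^s_x)(\bar Z)+\partial^s\bar Z(x).
\]
For $y\ge1$, the probability that $|w_x(\bar\varepsilon)|>y\sigma|w_x|_2(\lambda_x/n)^{1/2}$ for some $x$ is at most $\sum_x2e^{-\lambda_xy^2/2}\le2Se^{1-y}$. By \eqref{eq:dual2}, the first term therefore has expected maximum at most $(1+2S)t_n$. The second contributes $O(t_n/\sqrt\ell)$ by \eqref{eq:max1} and \eqref{eq:dual2}. The third contributes $O(n^{-1/2})=o(h^{\alpha-\nu})$ by \eqref{eq:max2}. This proves \eqref{eq:gridrisk}.

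\medskip\noindent\textit{Step 3: Passage to the limit.} It remains to show that $\limsup t_nh^{\nu-\alpha}\le\cC$. Suppose not. Then along a subsequence there are $x_n\in\cX$ and $(f_n,g_n,e_n)\in W_{x_n}$ with $\Gamma(f_n,g_n,e_n)=0$ and
\begin{equation}\label{eq:contra}
\liminf h^{\nu-\alpha}\Lambda_{x_n}(f_n,g_n,e_n)>\cC .
\end{equation}
Pass to a further subsequence such that $x_n\to z$, and such that in each coordinate the distance of $x_n$ from $\{0,1\}$, divided by $h$, is either bounded or tends to infinity. Let $J$ be the set of coordinates where it is bounded. Eventually $J\subset J(x_n)$, so $\lambda_{x_n}/\ell\le2d_J+o(1)$. Choose nodes $o$ which satisfy \eqref{eq:nodes} and $\|o-x_n\|\lesssim h$. We may assume that $y_n=y_o(x_n)$ converges to some $y_*\in D_J$.

Let $\Pi_n$ be the Taylor polynomial of $g_n$ at $x_n$ of degree $\min(\fl\beta,\nu)$, and define
\[
F_n\circ y_o=h^{-\alpha}(f_n-\Pi_n),\qquad G_n\circ y_o=h^{-\alpha}(g_n-\Pi_n).
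\]
Since $\deg\Pi_n\le m$, we have $[F_n]_\alpha\le L$. In the rough case $\partial^s\Pi_n=0$, and in the smooth case $\partial^s\Pi_n(x_n)=\partial^sg_n(x_n)$. So in both cases
\begin{equation}\label{eq:obj}
h^{\nu-\alpha}|\Lambda_{x_n}(f_n,g_n,e_n)|=|\partial^sF_n(y_n)| .
\end{equation}
Because $\Gamma=0$, the constraints give
\begin{equation}\label{eq:scaled}
\frac{[G_n]_\beta^2}{a_n^2}+\frac{\|F_n-G_n\|^2_{L_2(\rho_n)}}{b_n^2}\le2d_J+o(1),
\end{equation}
where the first fraction is absent in the smooth case.

In the rough case $[G_n]_\beta\lesssim a_n$, and the derivatives of $G_n$ up to order $\fl\beta$ vanish at $y_n$. By the Arzel\`a--Ascoli theorem, along a subsequence $G_n\to G$ locally uniformly together with these derivatives. If $a=0$, then $G=0$. In the smooth case put $\kappa=\min(1,\beta-\nu)$. Then
\[
|G_n(y)|\lesssim\frac{\ell\,h^\kappa}{\sqrt n\,h^{\alpha-\nu}}\,\|y-y_n\|^{\nu+\kappa},
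\]
so $G_n\to G=0$ locally uniformly.

Next apply \eqref{eq:W1} to $f_n-\Pi_n$, which equals $g_n-\Pi_n+e_n$ on the design. By Lemma \ref{lem:weights} and the Cauchy--Schwarz inequality, for a constant $A$ and all $|k|\le m$,
\[
|\partial^kF_n(y_n)|\lesssim L+\sup_{\|y-y_n\|\le A}|G_n(y)|+\|F_n-G_n\|_{L_2(\rho_n)}\lesssim1 .
\]
Together with $[F_n]_\alpha\le L$, this yields a subsequence along which $F_n\to F$ locally uniformly, together with all derivatives up to order $m$.

H\"older seminorms are lower semicontinuous under this convergence. Applying \eqref{eq:vague} with continuous cutoff functions gives $\|F-G\|_{L_2(\rho)}\le\liminf\|F_n-G_n\|_{L_2(\rho_n)}$. If $b=0$, the right side vanishes, and $F=G$ on $\supp\rho$ by continuity. Thus \eqref{eq:scaled} shows that $(F,G)$ is admissible for $(z,J)$. The right side of \eqref{eq:obj} converges to $|\partial^sF(y_*)|\le\cC$, which contradicts \eqref{eq:contra}. \qed

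\subsection{Proof of the lower bound in Theorem \ref{thm:const}}

The following lemma does not need the condition $\sqrt n\,h^{\alpha-\nu}\to\infty$.

\begin{lemma}\label{lem:lower}
Under \eqref{eq:conv} we have $\cC>0$ and $\liminf h^{\nu-\alpha}R(\mathcal Z)\ge\cC$. Here $\mathcal Z$ may be $\cP(\beta,C_Z)$ or the class of Gaussian processes in $\cQ(\beta,C_Z)$. If $a=0$, it may also be $\{0\}$.
\end{lemma}

Together with the upper bound in Theorem \ref{thm:rate}, the lemma shows that $\cC<\infty$ under the assumptions of Theorem \ref{thm:const}. It thus completes the proof of that theorem.

\begin{proof}
One of the entries in \eqref{eq:h} equals $h$ infinitely often. Accordingly, some $\pi_r$ equals $1$, or $b^2=\sigma^2/(2\alpha+d)$, or $a^2=C_Z/(2(\alpha-\beta))$. Let $J=\emptyset$, and let $F$ be a small multiple of a smooth, compactly supported function with $\partial^sF\ne0$. In the first case choose its support disjoint from $\supp\rho$. Then $(F,0)$ is admissible in the first two cases, and $(F,F)$ in the third. Hence $\cC>0$.

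Now fix $(z,J)$, an admissible pair $(F,G)$, a point $y_*\in D_J$ and a number $0<t<|\partial^sF(y_*)|$. It suffices to show that $\liminf h^{\nu-\alpha}R(\mathcal Z)\ge t$.

\medskip\noindent\textit{Step 1: Localization.} If $d_J=0$, then $F=G$ on $\supp\rho$, and $G$ is zero or a polynomial of degree $\fl\beta<\nu$ at most. In this case replace $(F,G)$ by $(F-G,0)$.

In all cases, multiply $F$ and $G$ by a common constant slightly less than $1$, and then by a common cutoff function from Lemma \ref{lem:holder}(i). We may thus assume that $F$ and $G$ have compact support, that $[F]_\alpha<L$ and $|\partial^sF(y_*)|>t$, and that the following holds. If $d_J=0$, then $G=0$, and $F=0$ on $\supp\rho$. If $d_J\ge1$, then the pair is admissible and there are $\gamma_1,\gamma_2$ and $\tau\in(0,1)$ with
\begin{equation}\label{eq:gammas}
\gamma_1>[G]_\beta/a,\qquad\gamma_2>\|F-G\|_{L_2(\rho)}/b,\qquad\gamma_1^2+\gamma_2^2<2d_J(1-\tau).
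\end{equation}
Here we set $\gamma_1=0$ if $a=0$ and $\gamma_2=0$ if $b=0$, and omit the corresponding inequality.

\medskip\noindent\textit{Step 2: Transfer to the design.} If $d_J=0$, let $O=\{z\}$. Otherwise let $O$ be a product set of nodes, chosen as follows. For $r\in J$ take $o_r=z_r$. For $r\notin J$ take values within $h^\tau$ of $z_r$ whose distances from each other and from $\{0,1\}$ are at least $\ell h$. The gaps between nodes are $O(h)$, so we can achieve $\card O\gtrsim(h^{\tau-1}/\ell)^{d_J}$. Every sequence $o_n\in O$ satisfies \eqref{eq:nodes}. Hence \eqref{eq:lattice} and \eqref{eq:vague} hold uniformly in $o\in O$, as do the $o(1)$ terms below.

Let $F$ and $G$ vanish outside $[-A,A]^d$. We construct a coordinatewise map $\Psi_o$ which moves the rescaled design onto $\supp\rho$. If $\pi_r=\infty$, let $\Psi_{o,r}$ be the identity. If $\pi_r<\infty$, let $u_i$ be the finitely many atoms in $[-A-1,A+1]$ of the $r$th factor of $\rho$, and let $u_{i,o}\to u_i$ be the corresponding points in \eqref{eq:lattice}. Put
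\[
\Psi_{o,r}(u)=u+\sum_i(u_i-u_{i,o})\,\zeta(u-u_{i,o}),
\]
where $\zeta$ is smooth, $\zeta(0)=1$, and $\zeta$ vanishes at distances from $0$ larger than a quarter of the spacing of the atoms. Then $\Psi_o-\mathrm{id}\to0$ uniformly with all derivatives. Each $\Psi_{o,r}$ is increasing and fixes $0$, so $\Psi_o$ is a bijection of $D_J$. Each point $y_o(x_j)$ is mapped into $\supp\rho$ or outside $[-A,A]^d$.

Define $F_o=F\circ\Psi_o\circ y_o$ and $G_o=G\circ\Psi_o\circ y_o$ on $T$. They are supported within $O(h)$ of $o$. Lemma \ref{lem:holder}(ii) gives
\[
[F_o]_\alpha\le h^{-\alpha}([F]_\alpha+o(1)),\qquad[G_o]_\beta\le h^{-\beta}([G]_\beta+o(1)).
\]
It also gives $|\partial^sF_o(x_o^*)|>th^{-\nu}$ at the point $x_o^*$ with $\Psi_o(y_o(x^*_o))=y_*$. By Lemma \ref{lem:holder}(iii),
\[
\mu_\varsigma=h^\alpha\sum_{o\in O}\varsigma_oF_o\in\cH(\alpha,L)\qquad\text{for all }\varsigma\in\{-1,1\}^O .
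\]
If $d_J=0$, the two functions $\pm h^\alpha F_z$ vanish on the design. With $Z=0$ they give the same data, so the risk is at least $th^{\alpha-\nu}$ by the triangle inequality.

From now on let $d_J\ge1$. We have
\begin{equation}\label{eq:info}
I_o:=\frac{nh^{2\alpha}}{\sigma^2}\sum_j(F_o-G_o)^2(x_j)=\frac{\ell}{b_n^2}\int\big((F-G)\circ\Psi_o\big)^2d\rho_n\le\gamma_2^2\,\ell .
\end{equation}
For $b>0$ this follows from \eqref{eq:vague} and \eqref{eq:gammas}. For $b=0$ we have $I_o=0$ by the construction of $\Psi_o$.

\medskip\noindent\textit{Step 3: The processes.} Put $\delta=\gamma_1(\ell/n)^{1/2}$. If $a=0$, take $Z=0$, and omit the variables $\xi_{i,o}$ below. If $a>0$, we are in the rough case, so $\delta\to0$. Under the hypothesis $\varsigma$, let $\xi_{i,o}$ be independent $\{-1,1\}$-valued variables with means $\varsigma_o\delta$, and set
\[
Z_i=\frac{h^\alpha}{\delta}\sum_{o\in O}(\xi_{i,o}-\varsigma_o\delta)\,G_o .
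\]
These processes are centered. By Lemma \ref{lem:holder}(iii) and \eqref{eq:gammas},
\[
\|Z_i\|_\beta\le(1+o(1))\frac{h^{\alpha-\beta}}{\delta}\big([G]_\beta+o(1)\big)\longrightarrow C_Z^{1/2}\,\frac{[G]_\beta}{a\gamma_1}<C_Z^{1/2},
\]
so $Z_i\in\cP(\beta,C_Z)$. For the Gaussian class take $\xi_{i,o}\sim\mathcal N(\varsigma_o\delta,1)$ instead. Then $\E[UZ_i]=h^\alpha\delta^{-1}\sum_oc_oG_o$ with $|c_o|\le1$ whenever $\E U^2\le1$, and the same bound shows that $Z_i\in\cQ(\beta,C_Z)$.

\medskip\noindent\textit{Step 4: Testing the signs.} The observations are
\[
Y_{i,j}=\frac{h^\alpha}\delta\sum_o\xi_{i,o}G_o(x_j)+Y'_{i,j},\qquad Y'_{i,j}=h^\alpha\sum_o\varsigma_o(F_o-G_o)(x_j)+\varepsilon_{i,j},
\]
where the first sum is absent if $a=0$. Revealing all $\xi_{i,o}$ and $Y'_{i,j}$ can only reduce the risk. Since the supports are disjoint, these data split into independent blocks indexed by $o$, and a remainder whose law does not depend on $\varsigma$. The law of block $o$ depends only on $\varsigma_o$.

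Let $\E_0$ refer to the law of this block with $\varsigma_o$ replaced by $0$. The likelihood ratio with respect to that law is $\exp(A_o+\varsigma_oH_o)$, where
\[
A_o=\frac n2\log(1-\delta^2)-\frac{I_o}2,\qquad H_o=\artanh(\delta)\sum_i\xi_{i,o}+\frac{h^\alpha}{\sigma^2}\sum_{i,j}(F_o-G_o)(x_j)\,Y'_{i,j}.
\]
For Gaussian $\xi_{i,o}$, replace $\log(1-\delta^2)$ by $-\delta^2$ and $\artanh(\delta)$ by $\delta$. In both cases $\E_0H_o^2\lesssim\ell$. Give $\varsigma$ the uniform prior. By Jensen's inequality and \eqref{eq:info}, the Bayes probability of error for $\varsigma_o$ is
\[
q_o=\tfrac12\,\E_0\exp(A_o-|H_o|)\ge\tfrac12\exp\big(A_o-(\E_0H_o^2)^{1/2}\big)\ge\exp\big(-(\gamma_1^2+\gamma_2^2+o(1))\,\ell/2\big).
\]
Since $\log\card O\ge(d_J(1-\tau)-o(1))\ell$, the last inequality in \eqref{eq:gammas} gives $\sum_oq_o\to\infty$. The posterior is a product measure. So any procedure recovers all signs with probability at most $\prod_o(1-q_o)\to0$.

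If an estimator has error at most $th^{\alpha-\nu}$, then the sign of $\hat\mu^{(s)}(x_o^*)\,\partial^sF_o(x_o^*)$ equals $\varsigma_o$ for every $o$. Hence its Bayes risk is at least $(1-o(1))\,th^{\alpha-\nu}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rate}, \ref{thm:gauss} and \ref{thm:adapt}}

Fix a smooth function $\phi$ supported in $[-1,1]^d$ with $\partial^s\phi\ne0$, and let $x_0$ be the center of $T$. For $0<u\le1/2$ put $\phi_u=u^\beta\phi((\cdot-x_0)/u)$. Then $\|\phi_u\|_\gamma\lesssim u^{\beta-\gamma}$ for each $\gamma>0$, and $\|\partial^s\phi_u\|_\infty\asymp u^{\beta-\nu}$.

Let $c>0$ be a small constant. Consider $Z=c\,\xi\phi_u$ with $\xi$ standard normal, and $\mu=\pm c\,n^{-1/2}\phi_u$. These belong to the classes provided that $u^{\beta-\alpha}\le\sqrt n$. The Kullback--Leibler divergence between the two laws of the data is at most that between $n$ copies of $\mathcal N(\pm n^{-1/2},1)$, which equals $2$. By the two-point bound \cite[Theorem 2.2]{Ts},
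\begin{equation}\label{eq:twopoint}
R(\cP_G)\gtrsim n^{-1/2}u^{\beta-\nu}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
The choice $u=1/2$ in \eqref{eq:twopoint} gives the term $n^{-1/2}$. If $h^{\nu-\alpha}R(\cP(\beta,C_Z))$ tended to zero along a subsequence, we could pass to a further subsequence satisfying \eqref{eq:conv}. This would contradict Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The third term of the lower bound is \eqref{eq:twopoint} with $u=n^{-1/(2(\alpha-\beta))}$. For the first two terms, apply Lemma \ref{lem:lower} along subsequences with $\mathcal Z=\{0\}$ and with $\beta$ replaced by a number larger than $\nu$.

For the upper bound, replace the third entry in \eqref{eq:h} by $n^{-1/(2(\alpha-\beta))}$. Use \eqref{eq:est} with $\eta=1$ and $\hat\theta_k(x)=v_x^k(\bar Y)$. As in Lemma \ref{lem:pilot}, the bias and the errors contribute $O(h^{\alpha-|k|})$. Since $\sqrt n\bar Z$ has the law of $Z$, \eqref{eq:W2} gives $\E\max_x|v_x^k(\bar Z)|\lesssim n^{-1/2}h^{\beta-|k|}\le h^{\alpha-|k|}$. Now apply \eqref{eq:interp}.
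\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
We hide a rare event in the process, a device familiar from mean estimation under heavy tails \cite{DLLO}. Let $u=n^{-1/(2(\alpha'-\beta))}$, let $B$ be a Bernoulli variable with parameter $1/n$, and set
\[
Z=c\sqrt n\,(1/n-B)\,\phi_u,\qquad\mu_1=c\,n^{-1/2}\phi_u .
\]
For small $c$ we have $Z\in\cP(\beta,C_Z)$ and $\mu_1\in\cH(\alpha',L)$. Under $(0,Z)$, all $n$ Bernoulli variables vanish with probability at least $1/4$. Conditionally on this event, the data have the same law as under $(\mu_1,0)$. The left side in the theorem is therefore at least
\[
\tfrac14\,\E_{\mu_1,0}\big[\|\hat\mu^{(s)}\|_\infty+\|\hat\mu^{(s)}-\partial^s\mu_1\|_\infty\big]\ge\tfrac14\|\partial^s\mu_1\|_\infty\asymp u^{\alpha'-\nu}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:rough}}

Here \eqref{eq:conv} holds with $a^2=C_Z/(2(\alpha-\beta))$, $b=0$ and all $\pi_r=\infty$. Thus $(F,G)$ is admissible if and only if $G=F$, $[F]_\alpha\le L$ and $[F]_\beta^2\le2d_Ja^2$. Rescaling the argument and the values of $F$, and using $\nu=(1-\vartheta)\alpha+\vartheta\beta$, we see that the inner supremum in \eqref{eq:C} equals $K_JL^{1-\vartheta}(2d_Ja^2)^{\vartheta/2}$ if $d_J\ge1$. It is zero if $d_J=0$. Since $h^{\alpha-\nu}=(\log n/n)^{\vartheta/2}$, the first claim follows from Theorem \ref{thm:const}.

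(i) If $\beta=\nu$, then $\partial^sF$ is a first derivative of a function with Lipschitz constant at most $[F]_\nu$, so $K_J\le1$. The function $F(y)=y^s/s!$ shows that $K_J=1$.

(ii) Let $s=(1,0,\dots,0)$. By restricting to lines, and by considering functions of $y_1$ alone, $K_J$ equals the one-dimensional constant for the half-line if $1\in J$, and for the line otherwise. Put $c=1$ for the half-line and $c=2$ for the line. Such one-dimensional Landau inequalities are classical, see \cite{BBK} and the references there; we include the short computation.

Let $[F]_\alpha\le1$ and $[F]_\beta\le1$. Compare $F'(y)$ with the difference quotient over $[y,y+u]$ or over $[y-u,y+u]$, respectively. This gives
\[
|F'(y)|\le t:=\min_{u>0}\Big((cu)^{\beta-1}+\frac{u^{\alpha-1}}\alpha\Big)=c^{(\beta-1)\vartheta}\,\vartheta^{-\vartheta}\,\big(\alpha(1-\vartheta)\big)^{\vartheta-1}.
\]
The bound is attained by $F'(y)=(t-|y|^{\alpha-1})_+$. Indeed, $[F]_\alpha\le1$. Among intervals of length $cu$, the increment of $F$ is largest over $[0,u]$ or $[-u,u]$, respectively. There it equals $cu\,(t-u^{\alpha-1}/\alpha)\le(cu)^\beta$ as long as $u^{\alpha-1}\le t$, and it is constant for larger $u$. Hence $[F]_\beta\le1$. The maximum over $J$ is attained at $J=\emptyset$ or at $J=\{1\}$, which gives the formula. \qed

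\appendix
\section{Further proofs}

\begin{lemma}\label{lem:holder}
Let $\gamma>0$, and let $u\colon D_J\to\R$ satisfy $[u]_\gamma<\infty$.
\begin{enumerate}
\item[(i)] There are smooth, compactly supported functions $\chi_M\colon\R^d\to[0,1]$, not depending on $u$ or $\gamma$, which equal $1$ on any given bounded set for large $M$, such that $[\chi_Mu]_\gamma\le[u]_\gamma+o(1)$ as $M\to\infty$.
\item[(ii)] Let $u$ have compact support, and let $\Psi$ be smooth maps of $D_J$ into itself such that $\Psi-\mathrm{id}\to0$ uniformly with all derivatives. Then $[u\circ\Psi]_\gamma\le[u]_\gamma+o(1)$, and $\partial^k(u\circ\Psi)-(\partial^ku)\circ\Psi\to0$ uniformly for $|k|\le\fl\gamma$.
\item[(iii)] Let $h\to0$. Let $u_o\colon T\to\R$, $o\in O\subset T$, be supported within $O(h)$ of $o$ and satisfy $[u_o]_\gamma\le B$, where $\min_{o\ne o'}\|o-o'\|/h\to\infty$. Then $\|\sum_oc_ou_o\|_\gamma\le(1+o(1))B$, uniformly over $|c_o|\le1$.
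\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\fl\gamma$ and $\kappa=\gamma-q\in(0,1]$.

(i) Constants may depend on $u$. Write $\langle y\rangle=1+\|y\|$. Taylor's formula gives $|\partial^ku(y)|\lesssim\langle y\rangle^{\gamma-|k|}$ for $|k|\le q$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\chi_M(y)=\chi(M^{-1}\log(1+|y|_2^2))$. For $l\ne0$ and $M\ge1$ we have $|\partial^l\chi_M(y)|\lesssim M^{-1}\langle y\rangle^{-|l|}$. By Leibniz' rule, for $|k|=q$,
\[
\partial^k(\chi_Mu)=\chi_M\partial^ku+v,\qquad|v(y)|\lesssim M^{-1}\langle y\rangle^\kappa,\qquad\|\nabla v(y)\|\lesssim M^{-1}\langle y\rangle^{\kappa-1}.
\]
Let $\|y\|\le\|y'\|$ and $\Delta=\|y-y'\|$. The increment of $\partial^k(\chi_Mu)$ between these points is at most $[u]_\gamma\Delta^\kappa+E$, where
\[
E=|\partial^ku(y)|\,|\chi_M(y')-\chi_M(y)|+|v(y')-v(y)| .
\]
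If $\Delta\le\langle y\rangle/2$, the gradient bounds give $E\lesssim M^{-1}\langle y\rangle^{\kappa-1}\Delta\lesssim M^{-1}\Delta^\kappa$. Otherwise $\langle y'\rangle\le3\Delta$, and
\[
|\chi_M(y')-\chi_M(y)|\lesssim M^{-1}\big(1+\log(\langle y'\rangle/\langle y\rangle)\big)\lesssim M^{-1}(\Delta/\langle y\rangle)^\kappa .
\]
So again $E\lesssim M^{-1}\Delta^\kappa$.

(ii) For $|k|\le q$, the chain rule gives $\partial^k(u\circ\Psi)=(\partial^ku)\circ\Psi+\sum_{|l|\le|k|}c_l\,(\partial^lu)\circ\Psi$. The coefficients $c_l$ tend to zero uniformly together with their gradients. Each $\partial^lu$ is bounded and H\"older continuous with exponent $\kappa$, and $\Psi$ has Lipschitz constant $1+o(1)$. Both claims follow.

(iii) Within $O(h)$ of $o$ there is a point of $T$ at which $u_o$ vanishes together with its derivatives. Taylor's formula gives $\|\partial^ku_o\|_\infty\lesssim Bh^{\gamma-|k|}$ for $|k|\le q$. Since the supports are disjoint, the supremum part of the norm of the sum is $o(B)$. Now let $|k|=q$. If $x$ and $y$ lie in the supports of two different functions, the increment of the $k$th derivative of the sum is $O(Bh^\kappa)=o(B\|x-y\|^\kappa)$. Otherwise at most one function contributes, and the increment is at most $B\|x-y\|^\kappa$.
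\end{proof}

\end{document}
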